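\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
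\DeclareMathOperator{\Trop}{Trop}

\begin{document}

\title[Toric degenerations and wall-crossing]{Toric degenerations of Grassmannians and flag varieties which cannot be reached by wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the torus-equivariant toric degenerations of a flag variety are in general not connected by wall-crossing, even if the embedding may be changed at every step. For the Grassmannians $\Gr(k,n)$ with $3\le k\le n-3$, and for all complete flag varieties of simple groups of rank at least five, there are continuum many wall-crossing classes. The classes are separated by an invariant which comes from cubic surfaces with an Eckardt point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Toric degenerations of flag varieties have been obtained from standard monomials, canonical bases, PBW filtrations, cluster structures and tropical geometry. Explaining how these constructions are related is a central problem of the subject, see \cite[Section 10]{FFL}. Kaveh and Manon \cite{KM} gave them a common language: a full rank valuation with a finite Khovanskii basis comes from a maximal prime cone in the tropical variety of some presentation of the coordinate ring. Escobar and Harada \cite{EH} then found an elementary move. When two maximal prime cones share a facet, their Newton--Okounkov bodies are related by a piecewise linear \emph{wall-crossing}.

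For the Pl\"ucker presentation of $\Gr(2,n)$ the picture is complete. The maximal cones are prime and are indexed by trivalent trees \cite{SS}, Manon and Yang \cite{MY} realize them as a connected complex of valuations, and any two are joined by wall-crossings. Other flag varieties have non-prime cones, but one may hope to get around these by adding generators \cite{BLMM}, \cite{Proost}. This leads to a factorization problem. \emph{Are any two toric degenerations of a flag variety joined by finitely many wall-crossings and changes of presentation?} We show that for equivariant degenerations the answer is no.

Let $G$ be a simple, simply connected complex group with maximal torus $T$, and let $P$ be a parabolic subgroup. Let $R$ be the Cox ring of $G/P$, graded by line bundles and $T$-weights. For a Grassmannian, $R$ is the Pl\"ucker algebra with its $\ZZ^n$-grading. All presentations of $R$ below use homogeneous generators, of arbitrary number and degree. Mark the nodes of the Dynkin diagram whose fundamental weights are characters of $P$. We assume:
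\begin{itemize}
\item[$(*)$] there is a subdiagram $A_5$ whose middle node is marked, or a subdiagram $A_4$ whose two inner nodes are marked.
\end{itemize}
This holds for $\Gr(k,n)$ with $3\le k\le n-3$, for $\SL_5/B$, and for every $G/B$ of rank at least $5$.

Let $X$ be the moduli space of six ordered points $x_1,\dots,x_6\in\PP^2$, no three collinear. Let $\cE\subset X$ be the locus where $x_1$ lies on the tangent line at $x_2$ to the conic through $x_2,\dots,x_6$. It is an irreducible threefold defined over $\QQ$, and its general point gives a cubic surface with an Eckardt point. We call $z\in\cE$ \emph{generic} if its field of definition $\QQ(z)\subset\CC$ has transcendence degree $3$. See Definition \ref{equivalence} for wall-crossing equivalence.

\begin{theorem}\label{main}
Suppose that $G/P$ satisfies $(*)$. For each generic $z\in\cE$ we construct a full rank homogeneous valuation $\fv_z$ on $R$ such that:
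\begin{enumerate}
\item $\fv_z$ has a finite Khovanskii basis, and so defines a maximal prime cone $\tau_z$ and a $T$-equivariant toric degeneration of $G/P$,
\item if $\tau_z$ and $\tau_{z'}$ are wall-crossing equivalent, then $\QQ(z)=\QQ(z')$,
\item $\tau_z$ is not wall-crossing equivalent to any maximal prime cone of a presentation defined over $\overline{\QQ}$.
\end{enumerate}
In particular, there are continuum many wall-crossing classes.
\end{theorem}

Part (3) separates $\tau_z$ from the prime cones of the Pl\"ucker ideal and from the degenerations given by string parametrizations, cluster seeds and birational sequences, since all of these are defined over $\QQ$. It also follows that adding generators cannot connect the prime cones.

\begin{theorem}\label{reembedding}
Suppose that $G/P$ satisfies $(*)$. For every $N$ there is a finite homogeneous generating set $\cB\subset R$ with the following property. For every finite homogeneous generating set containing $\cB$, the adjacency graph of the maximal prime cones of the tropical variety has at least $N$ connected components.
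\end{theorem}

\begin{remark}
We record the limits of these results. Our invariant separates valuations, and we make no claim that the Newton--Okounkov bodies are inequivalent as abstract polytopes. As in \cite{KM} and \cite{EH}, toric varieties need not be normal, and those defined by the $\fv_z$ are not. We do not settle the problem for $\Gr(2,n)$ with $n\ge5$, or for chains of presentations which ignore the $T$-action.
\end{remark}

Condition $(*)$ places the $30$ cross-ratios of six points in the plane inside the fraction field of $R$. A wall has a residue curve, and we show that finite generation on both sides of the wall forces each nonconstant cross-ratio to be totally ramified at two points of this curve (Section \ref{walls}). Very few curves in $X$ have this property, and none of them leads away from the generic points of $\cE$ (Section \ref{bridges}). It remains to find a toric degeneration centered at such a point. We obtain it from a flag of subvarieties in a weak Fano compactification of $X$ (Sections \ref{lifting} and \ref{construction}).

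Earlier results on this problem connect particular families of degenerations. String polytopes and several other Newton--Okounkov bodies are related by mutations in \cite{FO}, \cite{FH} and \cite{CHM}. Bossinger \cite{Bossinger} relates cluster mutations to adjacent prime cones, and Escobar, Harada and Manon \cite{EHM} develop a general theory of mutation-related degenerations. We know of no earlier pair of equivariant toric degenerations of a flag variety which was shown to be inequivalent in all presentations. That finite generation on a curve requires a section vanishing at a single point is familiar from \cite{Anderson} and \cite{IW}, and Lemma \ref{ramification} is a multigraded form of this principle. Section \ref{lifting} adapts the restricted algebra method of Shokurov \cite{Shokurov} and Hacon--McKernan \cite{HM}. Inductions along flags in Mori dream spaces appear in \cite{SchS}.

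\section{Background on valuations and prime cones}\label{background}

\subsection{Toric valuations}

By a graded domain we mean a finitely generated $\CC$-domain $A$ with a lattice grading which coarsens to a positive grading. A valuation on $A$ is \emph{homogeneous} if the value of an element is the least value of its homogeneous components. A homogeneous valuation $\fv$ with values in an ordered lattice is \emph{toric} if the value of a homogeneous element determines its degree, and $\gr_\fv A$ is the algebra of a finitely generated value semigroup. A \emph{Khovanskii basis} is a set of homogeneous elements whose values generate this semigroup.

We use two standard facts. First, if $\fw$ is a homogeneous $\ZZ$-valued valuation on $A$ and $\fv'$ is toric on $\gr_\fw A$, then $f\mapsto(\fw(f),\fv'(\bar f))$ is toric on $A$. Second, a subsemigroup $S$ of a lattice is finitely generated whenever the cone $\QQ_{\ge0}S$ is finitely generated. No closure is taken here.

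\subsection{Prime cones and wall-crossing}\label{cones}

We recall the correspondence of \cite{KM}; see \cite{Sturmfels} for the Gr\"obner theory. Let $d=\dim R$, and let $K$ be the field of fractions $f/g$ with $f,g\in R$ homogeneous of the same degree. A homogeneous generating set gives a presentation $R=\CC[y_1,\dots,y_N]/I$. A \emph{maximal prime cone} is a closed $d$-dimensional cone $\tau\subset\Trop(I)$ of the Gr\"obner fan whose initial ideal is prime.

For such a cone, the lattice $\Xi=\ZZ^N/(\tau^\perp\cap\ZZ^N)$ has rank $d$. The standard monomials of a term order refining $\tau$ form a basis $\{b_s\}$ of $R$, indexed by the image of $\ZZ_{\ge0}^N$ in $\Xi$. Each $w\in\tau$ defines a homogeneous valuation
\begin{equation}\label{weight}
v_w\Big(\sum c_sb_s\Big)=\min\{\langle w,s\rangle\mid c_s\ne0\},
\end{equation}
with associated graded algebra $\CC[y]/\mathrm{in}_w(I)$. We call $w$ \emph{generic} if it is injective on $\Xi$, and \emph{subgeneric} if its kernel in $\Xi$ has rank at most one.

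Conversely, a toric valuation $\fv$ and a finite Khovanskii basis determine a maximal prime cone $\tau$, and $\fv$ selects the least term of $\sum c_sb_s$ for a group ordering of $\Xi$. On any finite subset of $\Xi$ this ordering is induced by a generic $w\in\tau$.

\begin{definition}\label{equivalence}
Two maximal prime cones $\tau,\tau'$, possibly from different presentations, are \emph{neighbors} if $v_w=v_{w'}$ for some subgeneric $w\in\tau$ and $w'\in\tau'$. \emph{Wall-crossing equivalence} is the equivalence relation generated by neighbors.
\end{definition}

Cones which share a facet, as in \cite{EH}, are neighbors. So are the cones defined by two nested Khovanskii bases of one toric valuation. Hence a toric valuation has a well-defined wall-crossing class.

\subsection{Six points in the plane}\label{six}

Let $\cP$ be the Pl\"ucker algebra of $\Gr(3,6)$, generated by the minors $p_{ijk}$ of a matrix with columns $x_1,\dots,x_6$. Setting $x_6=(0,0,1)^t$ identifies $\cP$ with the Cox ring of the variety $\Fl(2,3;5)$ of flags $V_2\subset V_3\subset\CC^5$, with $p_{ij6}\mapsto p_{ij}$.

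The ring $R$ is a sum of irreducible $G$-modules with the Cartan product. Consider the summands whose highest weight is supported on the one or two nodes singled out in $(*)$. In each, take the submodule generated by the highest weight vector under the Levi subgroup of the subdiagram. These submodules are sums of entire $T$-weight spaces, and together they form a copy of $\cP$. Thus $\cP\subset R$ is a subring defined over $\QQ$, and \emph{each graded piece of $\cP$ is a whole graded piece of $R$}.

For $i\ne j$ let $\lambda_{ij}\in\ZZ^6$ have entry $2$ at $i$, entry $0$ at $j$, and entries $1$ elsewhere. The space $\cP_{\lambda_{ij}}$ is two-dimensional and is spanned by the three products $p_{iab}p_{icd}$. As for $\Gr(2,4)$,
\begin{equation}\label{pencil}
\cP_{k\lambda_{ij}}=\mathrm{Sym}^k(\cP_{\lambda_{ij}}).
\end{equation}
Let $r_{ij}\in K$ be the ratio of two of these products. It is the cross-ratio of the lines joining $x_i$ to the four points other than $x_i,x_j$. The $r_{ij}$ embed $X$ as a closed subvariety of $(\PP^1\setminus\{0,1,\infty\})^{30}$. Let $\overline X$ be its closure in $(\PP^1)^{30}$.

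We regard $(r_{ij})$ as a $6\times6$ array without its diagonal. Row $i$ lists the five cross-ratios of the point of $M_{0,5}$ obtained by projecting from $x_i$. Column $j$ does the same for the five points other than $x_j$, viewed on the conic $Q_j$ through them. Any two rows, or any two columns, determine a point of $X$ by rational formulas over $\QQ$.

If $v$ is toric, or $v=v_w$ with $w$ generic, then $v$ has residue field $\CC$ on $K$. The residues of the $r_{ij}$ then define the \emph{center} $c(v)\in\overline X$. By Section \ref{cones}, any cone defined by a toric valuation $\fv$ contains a generic $w$ with $c(v_w)=c(\fv)$.

\section{The residue curve of a wall}\label{walls}

In this section we determine how the center can change under wall-crossing.

\begin{definition}
A \emph{bridge} is a smooth projective curve $\Gamma$ with points $q\ne q'$ and a nonconstant map $\Gamma\to\overline X$, such that each $r_{ij}$ is either constant on $\Gamma$ or totally ramified at both $q$ and $q'$. The bridge \emph{joins} the images of $q$ and $q'$.
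\end{definition}

Fix a maximal prime cone $\tau$, a subgeneric $w\in\tau$ and a generic $w_1\in\tau$. The domain $A=\gr_{v_w}R$ is graded by pairs (degree, value), and these pairs generate a lattice of rank at least $d-1$. The residue field $\kappa$ of $v_w$ on $K$ is the degree zero fraction field of $A$. Hence either $\kappa=\CC$, or $\kappa=\CC(\Gamma)$ for a smooth projective curve $\Gamma$. In the second case the residues $\bar r_{ij}$ define a map $\Gamma\to\overline X$, and the lexicographic refinement of $v_w$ by $w_1$ induces the place of a point $q\in\Gamma$. By \eqref{weight}, for small $\epsilon>0$ with $w+\epsilon w_1$ generic,
\begin{equation}\label{nearby}
c(v_{w+\epsilon w_1})=(\bar r_{ij}(q)).
\end{equation}
If $\kappa=\CC$, the same formula holds with constant $\bar r_{ij}$.

\begin{lemma}\label{ramification}
Every nonconstant $\bar r_{ij}$ is totally ramified at $q$.
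\end{lemma}

\begin{proof}
Write $A=\bigoplus_u A_u\chi^u$ with $A_u\subset\CC(\Gamma)$, and let $g_l\chi^{u_l}$ be the images of the generators. For $u$ in the cone $\sigma$ spanned by the $u_l$, let $\Pi(u)$ be the polytope of vectors $n\ge0$ with $\sum n_lu_l=u$. Put
\[
\delta(u)=-\sum_{y\in\Gamma}\min_{\Pi(u)}\sum_l n_l\ord_y g_l,\qquad
\ell(u)=\max_{\Pi(u)}\sum_l n_l\ord_q g_l-\min_{\Pi(u)}\sum_l n_l\ord_q g_l.
\]
Both functions are piecewise linear and continuous on the closed cone $\sigma$.

Each $A_u$ has a basis of standard monomials in the $g_l$, and these have distinct orders at $q$. Let $u$ be rational and $k$ sufficiently divisible. Then the moving part of the linear series $A_{ku}$ has degree $k\delta(u)$, and the largest and smallest orders of its elements at $q$ differ by $k\ell(u)$. In particular $\dim A_{ku}\le k\ell(u)+1$.

If $u$ is interior to $\sigma$, we may also assume that $A_{ku}$ maps $\Gamma$ birationally onto its image. The Hilbert polynomial of the image gives $\dim A_{mku}\ge mk\delta(u)-O(1)$ as $m\to\infty$. Therefore $\ell\ge\delta$ on the interior of $\sigma$, and by continuity on all of $\sigma$.

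Now suppose that $\bar r_{ij}$ is nonconstant. Then all nonzero elements of $\cP_{\lambda_{ij}}$ have the same value under $v_w$, so their initial forms have one degree $u$. By \eqref{pencil}, $A_{ku}$ is the span of $1,\bar r_{ij},\dots,\bar r_{ij}^{\,k}$, up to a common factor. Thus $\delta(u)$ is the degree of $\bar r_{ij}$, and $\ell(u)$ is its ramification index at $q$.
\end{proof}

\begin{proposition}\label{chain}
Let $\tau,\tau'$ be wall-crossing equivalent, and let $w\in\tau$, $w'\in\tau'$ be generic. Then $c(v_w)$ and $c(v_{w'})$ are equal or are joined by a finite chain of bridges.
\end{proposition}

\begin{proof}
First let $\tau=\tau'$. The weights which are not subgeneric lie in countably many subspaces of codimension two. After inserting a very general intermediate weight, we may assume that the segment $[w,w']$ avoids them. By \eqref{nearby}, on each side of a point of the segment all nearby generic weights have the same center. By Lemma \ref{ramification}, the centers on the two sides are equal or joined by a bridge. Compactness of the segment finishes this case.

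If $\tau$ and $\tau'$ are neighbors, apply \eqref{nearby} and Lemma \ref{ramification} to their common valuation, once in each cone. This gives generic weights of $\tau$ and $\tau'$ whose centers are equal or joined by a bridge.
\end{proof}

\section{The geometry of bridges}\label{bridges}

The goal of this section is the following.

\begin{proposition}\label{trap}
If a bridge joins a generic point $z\in\cE$ to $z'\in\overline X$, then $z'$ is a generic point of $\cE$ and $\QQ(z')=\QQ(z)$.
\end{proposition}

\subsection{Five points}

We use some classical facts about the quintic del Pezzo surface $\overline M_{0,5}$, see \cite{Dolgachev}. Any two of its five cross-ratios generate the function field and are local coordinates everywhere on $M_{0,5}$. At a boundary point, at least three of them take a value in $\{0,1,\infty\}$. Each cross-ratio determines a plane model in which it is the pencil of conics through the four points $(\pm1:\pm1:1)$, while the other four are the pencils of lines through these points. Two points at which one line touches conics of the pencil are conjugate with respect to the whole pencil. They are therefore exchanged by the Cremona involution
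\[
\iota(\alpha:\beta:\gamma)=(\alpha^{-1}:\beta^{-1}:\gamma^{-1}).
\]

\begin{lemma}\label{five}
Let $\Gamma\to\overline M_{0,5}$ be nonconstant, with each cross-ratio constant or totally ramified at two points $q\neq q'$. Suppose that $q$ maps to $y\in M_{0,5}$. Then four of the cross-ratios have the same degree $m>0$, and the fifth has degree $0$ or $2m$. If it has degree $2m$ and $y$ is generic over $\QQ$, then $q'$ maps to $\iota(y)$, where $\iota$ is the involution attached to the fifth cross-ratio.
\end{lemma}

\begin{proof}
The degree of a nonconstant cross-ratio is its ramification index at $q$. Since any two cross-ratios are local coordinates at $y$, at least four have the least positive degree $m$. These four are M\"obius transforms of one function with divisor $m(q-q')$. Two of them generate the function field of the image curve, so all four have degree one on that curve.

In the plane model of the fifth cross-ratio, the image thus has some degree $e$ and multiplicity $e-1$ at each of the four points. The fifth cross-ratio has degree $2e-4(e-1)$ on it. Either $e=2$ and this degree is $0$, or $e=1$ and it is $2$. In the second case $q$ and $q'$ map to the two points where the line touches conics of the pencil.
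\end{proof}

\subsection{Tangent directions}

A generic $z\in\cE$ has the following properties.
\begin{enumerate}
\item[(G1)] The six points do not lie on a conic.
\item[(G2)] For no partition of the points into three pairs are the three joining lines concurrent.
\item[(G3)] The line $x_jx_k$ is tangent to $Q_j$ at $x_k$ only for $(j,k)=(1,2)$.
\end{enumerate}
To check this, fix general $x_2,\dots,x_6$ and slide $x_1$ along the tangent line to $Q_1$ at $x_2$. Then (G1) is clear. So is (G2), unless $x_1$ is paired with $x_2$, and in that case it holds because a general tangent to $Q_1$ misses any given point. As $x_1\to x_2$, every $Q_j$ tends to $Q_1$, and for $\{j,k\}\ne\{1,2\}$ the line $x_jx_k$ tends to a secant through two distinct points. This gives (G3) except for $(j,k)=(2,1)$. That tangency occurs only for $x_1=\iota(x_2)$, in the frame $x_3,\dots,x_6$.

\begin{lemma}\label{concurrent}
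Let $z\in X$, and suppose that a nonzero tangent vector at $z$ is annihilated by $dr_{12},dr_{21},dr_{34},dr_{56}$, or by $dr_{12},dr_{23},dr_{45},dr_{56}$. Then $z$ violates {\rm(G2)}.
\end{lemma}

\begin{proof}
We use affine coordinates $x_i=(\alpha_i,\beta_i)$, and write cross-ratios up to M\"obius transformations.

In the first case put $x_3,x_5$ at infinity in the vertical and horizontal directions, with $x_4=(1,0)$ and $x_6=(0,1)$. Then $r_{34}=\alpha_1/\alpha_2$ and $r_{56}=\beta_1/\beta_2$. So on our vector $d\log\alpha_i=a$ and $d\log\beta_i=b$ for $i=1,2$, where $(a,b)\ne0$. The cross-ratios $r_{12},r_{21}$ are $(\alpha_i-1)(\beta_i-1)/\alpha_i\beta_i$ for $i=1,2$. Hence $a/(\alpha_i-1)+b/(\beta_i-1)=0$ for both $i$. The line $x_1x_2$ therefore contains $(1,1)=x_3x_4\cap x_5x_6$.

In the second case put $x_1,x_4$ at infinity in the vertical and horizontal directions, with $x_2=(1,0)$ and $x_5=(0,1)$. Then
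\[
r_{12}=\alpha_3/\alpha_6,\quad r_{45}=\beta_3/\beta_6,\quad r_{23}=(\alpha_6-1)/\beta_6,\quad r_{56}=(\beta_3-1)/\alpha_3.
\]
With $a,b$ as before, we get $a\alpha_6=b(\alpha_6-1)$ and $b\beta_3=a(\beta_3-1)$. Thus $\alpha_6+\beta_3=1$, which says that $x_1x_6\cap x_3x_4$ lies on $x_2x_5$.
\end{proof}

Consider a bridge with $q\mapsto z\in X$. Let $\xi\ne0$ be the tangent direction of its branch at $q$. Then $dr_{ij}(\xi)\ne0$ exactly when $r_{ij}$ has the least positive degree among all the cross-ratios. We call the remaining positions of the array \emph{zeros}. By Lemma \ref{five}, each row and each column has exactly one zero or consists of zeros.

\begin{lemma}\label{zeros}
If $z$ is a generic point of $\cE$, the zeros are row $1$, column $2$ and the position $(2,1)$.
\end{lemma}

\begin{proof}
Suppose that every row and column has exactly one zero. The zeros then form the graph of a permutation without fixed points. If it has a $2$-cycle, its cycle type is $(2,2,2)$ or $(2,4)$, and after relabeling we are in the first case of Lemma \ref{concurrent}. Otherwise the type is $(3,3)$ or $(6)$, and we are in the second case. Both contradict (G2).

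Suppose next that row $i$ consists of zeros. Choose a zero $(h,i)$, a row $l\notin\{h,i\}$ and a zero $(l,j)$. Column $j$ has a second zero, namely $(h,i)$ if $j=i$ and $(i,j)$ otherwise. So in all cases some column $k$ consists of zeros.

This means that $\xi$ moves only the point $x_k$. For $i,j\ne k$, the position $(i,j)$ is then a zero if and only if $\xi$ is tangent to the line $x_kx_i$. The position $(k,j)$ is a zero if and only if $\xi$ is tangent to $Q_j$. By (G1), two of the conics $Q_j$ meet transversally at their four common points, so row $k$ has exactly one zero $(k,j)$. Each column $j'\ne j,k$ must have a zero, so $\xi$ is tangent to a line $x_kx_i$ with $i\ne j'$. There is at most one such line, and hence $i=j$. Thus $x_jx_k$ is tangent to $Q_j$ at $x_k$, and (G3) gives $(j,k)=(1,2)$.
\end{proof}

\subsection{Proof of Proposition \ref{trap}}

Let $I$ and $J$ be the sets of $i\in\{3,4,5,6\}$ for which $r_{i2}$, respectively $r_{1i}$, is nonconstant on the bridge. Apply Lemma \ref{five} to column $2$ and row $1$. If $r_{12}$ is constant, then $|I|,|J|\in\{0,4\}$. Otherwise $|I|,|J|\ge3$.

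Suppose that $I=J=\emptyset$. Then column $2$ and row $1$ are constant, so the bridge moves $x_2$ along the line $x_1x_2$ and fixes the other points. By Lemma \ref{five} for column $1$, we obtain $z'$ by replacing $x_2$ with $\iota(x_2)$, in the frame $x_3,\dots,x_6$. This operation is a birational involution of $\cE$ over $\QQ$, and the proposition follows.

In the remaining cases $|I|=4$, or $|J|=4$, or $|I|=|J|=3$. For $i\ge3$, both row $i$ and column $i$ map $\cE$ dominantly to $M_{0,5}$. For the row this holds because projection from $x_i$ is an isomorphism on $Q_1$ and on its tangent at $x_2$. For the column, note that the other five points may be chosen freely and then determine $Q_1$. By Lemmas \ref{five} and \ref{zeros}, each row $i\in I$ and each column $i\in J$ of $z'$ is obtained from that of $z$ by an involution $\iota$. In particular it is a point of $M_{0,5}$ with the same field of definition.

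Call a row or column of $z'$ \emph{good} if it lies in $M_{0,5}$. This holds as soon as three of its entries avoid $0,1,\infty$. If four rows are good then every column is good, and vice versa. If $|I|=|J|=3$, the columns in $J$ show that rows $1$ and $2$ are good, so five rows are good. In every case all $30$ entries avoid $0,1,\infty$, so $z'\in X$. Since two rows or two columns determine a point of $X$, we get $\QQ(z')=\QQ(z)$.

Finally, the zeros depend only on the degrees of the $r_{ij}$, so they are the same at $q'$ as at $q$. The tangent direction at $z'$ therefore moves only $x_2$, and it is tangent both to $x_1x_2$ and to $Q_1$. Hence $z'\in\cE$. \qed

\section{Lifting valuations from a divisor}\label{lifting}

We now turn to existence. For a divisor $M$ on a smooth projective variety $Y$, we regard $H^0(Y,M)$ as a subspace of $\CC(Y)$.

\begin{definition}
A valuation $\nu:\CC(Y)^*\to\ZZ^{\dim Y}$ of full rank is \emph{polyhedral on $Y$} if, for every lattice $\sL$ spanned by finitely many prime divisors, the cone
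\[
\Sigma_Y=\QQ_{\ge0}\{(M,\nu(f))\mid M\in\sL,\ 0\ne f\in H^0(Y,M)\}
\]
is finitely generated.
\end{definition}

It suffices to check this for all sufficiently large $\sL$. The order of vanishing at a point of $\PP^1$ is polyhedral. If $Y'\to Y$ is a birational morphism and $\nu$ is polyhedral on $Y'$, then it is polyhedral on $Y$, as one sees by pulling back divisors.

Let $F\subset Y$ be a prime divisor with uniformizer $\pi$. A valuation $\nu$ on $\CC(F)$ \emph{lifts} to the valuation $f\mapsto(n,\nu((f\pi^{-n})|_F))$ on $\CC(Y)$, where $n=\ord_Ff$.

\begin{proposition}\label{lift}
Let $Y$ be smooth and projective with $-K_Y$ nef and big. Let $F\subset Y$ be a smooth prime divisor, let $\nu$ be polyhedral on $F$, and put $N=-(K_Y+F)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $N$ is nef and big,
\item[(b)] $N$ is linearly equivalent to the pullback of an ample divisor under a morphism $\phi:Y\to S$, the map $F\to S$ is generically finite of degree two, and $\nu$ is invariant under the involution $\theta$ of $\CC(F)$ over $\CC(S)$.
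\end{enumerate}
Then the lift of $\nu$ is polyhedral on $Y$.
\end{proposition}

\begin{proof}
Let $\sL$ be spanned by finitely many prime divisors other than $F$. We may assume that it contains $D=\Div\pi-F$ and a very ample divisor $H$. Since $Y$ is a Mori dream space \cite[Corollary 1.3.2]{BCHM}, the ring $\bigoplus_{M\in\sL}H^0(Y,M)$ is finitely generated \cite[Lemma 2.20]{Okawa}. So is its quotient $A=\bigoplus A_M\chi^M$, where $A_M\subset\CC(F)$ is the restriction of $H^0(Y,M)$. Let $\Sigma_A$ be the cone spanned by the pairs $(M,\nu(g))$ with $0\ne g\in A_M$. For the lattice $\sL+\ZZ F$ we have
\[
\Sigma_Y=\{(M+cF,n,x)\mid n\ge-c,\ (M+nD,x)\in\Sigma_A\},
\]
so it is enough to show that $\Sigma_A$ is finitely generated.

Let $\sigma$ be the rational cone of degrees of $A$. For $M\in\sigma$, let $M^\flat$ be the least $\QQ$-divisor on $F$ such that $A_{kM}\subset H^0(F,kM^\flat)$ for all $k>0$ with $kM\in\sL$. If $g_l\chi^{M_l}$ are generators of $A$, its coefficient along a prime divisor $E$ is
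\[
-\min\Big\{\sum n_l\ord_Eg_l\ \Big|\ n_l\ge0,\ \sum n_lM_l=M\Big\}.
\]
Thus $M\mapsto M^\flat$ is piecewise linear and superadditive, and it involves finitely many prime divisors. We prove the following.

\smallskip
\noindent\emph{Claim. If $A_M\ne0$ and $0\ne g\in H^0(F,M^\flat)$, then $k\nu(g)$ is the value of an element of $A_{kM}$ for some $k>0$.}
\smallskip

The claim gives $\Sigma_A=\{(M,x)\mid M\in\sigma,\ (M^\flat,x)\in\Sigma_F\}$. This convex cone is a finite union of finitely generated cones, so the proposition follows. In proving the claim we may replace $(M,g)$ by $(kM,g^k)$.

\emph{Step 1: extension of sections.} Assume that $\bigoplus_jH^0(Y,jM)$ is generated in degree one. Choose a birational morphism $\mu:W\to Y$ which resolves the base ideal of $|M|$, with $W$ and the strict transform $\tilde F$ smooth. There is a base point free divisor $\tilde M$, not containing $\tilde F$, with $H^0(W,j\tilde M)=H^0(Y,jM)$ for all $j\geq 0$. Write
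\[
K_W+\tilde F=\mu^*(K_Y+F)+E.
\]
Here $E$ is effective and exceptional. Its restriction $E|_{\tilde F}=K_{\tilde F/F}$ contains every exceptional divisor of $\tilde F\to F$.

Suppose that $\tilde M+\mu^*N$ is big. Since $j\tilde M+E-\tilde F\sim K_W+j\tilde M+\mu^*N$, Kawamata--Viehweg vanishing shows that all sections of $j\tilde M+E$ on $\tilde F$ extend to $W$. The extensions lie in $H^0(Y,jM)$, because $E$ is exceptional. Hence
\begin{equation}\label{saturation}
A_{jM}=H^0(\tilde F,j\tilde M)=H^0(\tilde F,j\tilde M+K_{\tilde F/F})\qquad(j\ge1).
\end{equation}

\emph{Step 2: the case $A_{M-H}\ne0$.} We show that a power of $g\chi^M$ lies in $A$. Pass to a multiple as in Step 1. Now $\tilde M$ is big on $W$ and on $\tilde F$, so \eqref{saturation} holds, and the multiples of $\tilde M$ define a birational morphism $\psi:\tilde F\to\bar F$ onto a normal variety. Taking $j$ large in \eqref{saturation} gives $\psi_*\mathcal O(K_{\tilde F/F})=\mathcal O_{\bar F}$. So $\psi$ contracts every exceptional divisor of $\tilde F\to F$. The pushforward of $\tilde M|_{\tilde F}$ to $F$ is $M^\flat$. Therefore $\Div g+\tilde M|_{\tilde F}$ is nonnegative along all divisors not contracted by $\psi$. By normality of $\bar F$, we get $g\in H^0(\tilde F,\tilde M)=A_M$.

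\emph{Step 3: the general case.} Again let $M$ be as in Step 1, and choose $0\ne h\in A_H$. For every $j\ge0$ we have $g^jh\in H^0(F,(jM+H)^\flat)$. By Step 2, all the elements $(g\chi^M)^jh\chi^H$ lie in the normalization of $A$. This ring is Noetherian, so $g\chi^M$ is integral over $A$. Taking a homogeneous component of an integral equation gives
\begin{equation}\label{integral}
g^e+a_1g^{e-1}+\dots+a_e=0,\qquad a_i\in A_{iM}.
\end{equation}
If $\tilde M+\mu^*N$ is big, then \eqref{saturation} and \eqref{integral} give $g\in A_M$.

Otherwise we are in case (b), and $\tilde M$ has degree zero on a general fiber of $\phi$. This fiber is connected. Indeed, $-K_Y$ is positive on each of its components, so each is a smooth rational curve on which $-K_Y$ and $F$ both have degree two. It follows that ratios of sections of $iM$ lie in $\CC(S)$.

Choose $f\in H^0(Y,M)$ with nonzero restriction $\bar f$. Then $a_i=s_i\bar f^{\,i}$, where $s_i\in\CC(S)$ and $s_if^i\in H^0(Y,iM)$. Both $y=g/\bar f$ and $\theta(y)$ are roots of the monic polynomial with coefficients $s_i$. Hence the norm $s=y\,\theta(y)\in\CC(S)$ satisfies $\ord s\ge2\min_i(\ord s_i)/i$ along every prime divisor of $Y$. This gives $sf^2\in H^0(Y,2M)$. Since $\nu$ is $\theta$-invariant, the restriction $s\bar f^{\,2}\in A_{2M}$ has value $2\nu(g)$.
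\end{proof}

\section{Construction of the valuations $\fv_z$}\label{construction}

\subsection{A weak Fano compactification of $X$}

Let $U$ be the set of $3\times6$ matrices with nonzero columns for which the five points $x_1,x_3,x_4,x_5,x_6$ are distinct and no four of them are collinear. Its quotient $Y_0$ by $\GL_3$ and by scaling of the columns is a $\PP^2$-bundle, with fiber coordinate $x_2$. The base is the GIT quotient of five points in the plane, which is $\overline M_{0,5}$. The complement of $U$ has codimension two. Hence line bundles on $Y_0$ are indexed by the degrees $\lambda$ of $\cP$, and $H^0(Y_0,\lambda)=\cP_\lambda$. With $\eta=(1,\dots,1)$ we have
\[
-K_{Y_0}=3\eta=\lambda_{12}+\lambda_{21}+\eta.
\]

The class $\eta$ is big, since it is interior to the cone spanned by the degrees of the $p_{ijk}$. It is also base point free. Indeed, at most two of the six points coincide and at most four are collinear, so by the matroid partition theorem they split into two non-collinear triples. The pencil $\lambda_{12}$ is pulled back from a conic bundle on $\overline M_{0,5}$, and is base point free.

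To resolve the pencil $\lambda_{21}$, consider for $j\in\{3,4,5,6\}$ the surfaces
\[
\Theta_j=\{x_2=x_j\},\qquad \Theta_j'=\{\text{the four points other than $x_1,x_j$ are collinear}\}.
\]
Projecting $x_3,\dots,x_6$ from $x_2$ gives, locally on $U$, a smooth map to $(\CC^2)^4$. After we blow up the disjoint loci $\Theta_j$, it gives a smooth map to $(\PP^1)^4$. Its image avoids the small diagonal, since $x_3,\dots,x_6$ are not collinear. Away from that diagonal, the base scheme of the cross-ratio on $(\PP^1)^4$ is the disjoint union of the four smooth loci where three points coincide. So the strict transforms of the $\Theta'_j$ are smooth and disjoint, and blowing them up resolves the pencil.

Let $Y$ be the resulting smooth fourfold, with exceptional divisors $E_j,E_j'$. Then $b=r_{21}:Y\to\PP^1$ is a morphism with fiber class $\Phi_b=\lambda_{21}-\sum(E_j+E_j')$, and
\begin{equation}\label{canonicalY}
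-K_Y=\lambda_{12}+\Phi_b+\eta.
\end{equation}
In particular $-K_Y$ is nef and big.

\subsection{A flag of subvarieties}

\begin{proposition}\label{flag}
For each generic $z\in\cE$ there is a polyhedral valuation $\nu_z$ on $Y$ centered at $z$.
\end{proposition}

\begin{proof}
Let $F\subset Y$ be the fiber of $r_{12}$ through $z$. It is smooth and irreducible, as $r_{12}(z)$ is transcendental. It maps onto a smooth conic in $\overline M_{0,5}$, which gives a morphism $t:F\to\PP^1$. No $p_{1jk}$ with $j,k\ge3$ vanishes anywhere on $F$.

Let $F'\to F$ be the blow-up of the smooth curve $\{x_2=x_1\}$, which is disjoint from the earlier centers, and let $E_1$ be the exceptional divisor. The position of the line $x_1x_2$ in the pencil at $x_1$ defines a morphism $a=r_{16}:F'\to\PP^1$. On $F'$, the divisor of $p_{456}$ is a fiber $\Phi_t$ of $t$, and the divisor of $p_{123}$ is $E_1$ plus a fiber $\Phi_a$ of $a$. The product $p_{123}p_{456}$ has degree $\eta$, so \eqref{canonicalY} and adjunction give
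\begin{equation}\label{canonicalF}
-K_{F'}=\Phi_b+\eta-E_1=\Phi_t+\Phi_a+\Phi_b.
\end{equation}

Let $Z\subset F'$ be the fiber of $t$ through $z$. It is the quartic del Pezzo surface obtained by blowing up $\PP^2$ at $x_1,x_3,\dots,x_6$. On $Z$, the map $a$ is the pencil of lines through $x_1$, and $b$ is the pencil of conics through $x_3,\dots,x_6$. Thus $-K_Z=\Phi_a+\Phi_b$, and $(a,b):Z\to\PP^1\times\PP^1$ has degree two. In particular $(t,a,b)$ is generically finite on $F'$, so $-K_{F'}$ is nef and big.

Let $C\cong\PP^1$ be the fiber of $a|_Z$ through $z$. The map $b|_C$ has degree two, and the condition $z\in\cE$ says exactly that it is ramified at $z$. We now apply Proposition \ref{lift} three times.
\begin{enumerate}
\item The valuation $\ord_z$ on $C$ is invariant under the involution of $b|_C$. By case (b) with $\phi=b$, its lift is polyhedral on $Z$. We use the uniformizer $a-a(z)$.
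\item The involution of $(a,b)|_Z$ preserves $C$, $z$ and this uniformizer, so it preserves the lift. By \eqref{canonicalF} and case (b) with $\phi=(a,b)$, the next lift is polyhedral on $F'$, and hence on $F$.
\item By \eqref{canonicalY}, the divisor $-(K_Y+F)=\Phi_b+\eta$ is nef and big. By case (a), the last lift $\nu_z$ is polyhedral on $Y$.\qedhere
\end{enumerate}
\end{proof}

Since $\cP$ is the Cox ring of $Y_0$, this already gives a toric valuation with center $z$ for $\Gr(3,6)$. The exceptional divisors of $Y$ allow us to pass to larger flag varieties.

\subsection{The flag variety of $\SL_5$}

Let $R_5=\bigoplus_\mu V(\mu)$ be the Cox ring of the variety of complete flags $V_1\subset\dots\subset V_4\subset\CC^5$. It contains $\cP$ as in Section \ref{six}.

\begin{proposition}\label{sl5}
For each generic $z\in\cE$ there is a toric valuation on $R_5$ with center $z$.
\end{proposition}

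\begin{proof}
Let $H\subset\CC^5$ be the span of the $e_i$ with $i\ne2$. The equations $p_2=p_{2345}=0$ define the Schubert variety
\[
\cS=\{V_1\subset H,\ e_1\in V_4\},
\]
which is normal \cite{BK}. Their zero scheme is Cohen--Macaulay and generically reduced, hence reduced. The Koszul complex and Bott's theorem give
\[
A:=R_5/(p_2,p_{2345})=\bigoplus_{\mu\text{ dominant}}H^0(\cS,\mu).
\]

The projection $\cS\to\Fl(2,3;5)$ is birational, with inverse $V_1=V_2\cap H$, $V_4=V_3+\CC e_1$. The loci $\{V_2\subset H\}$ and $\{e_1\in V_3\}$ are smooth of codimension two, and away from their intersection the projection is their blow-up. The intersection has codimension four, so its preimage has codimension two. The two exceptional divisors have classes $\omega_2-\omega_1$ and $\omega_3-\omega_4$. Therefore, for $\mu=\sum m_i\omega_i$, the space $H^0(\cS,\mu)$ consists of the sections of $(m_1+m_2)\omega_2+(m_3+m_4)\omega_3$ on $\Fl(2,3;5)$ which vanish to orders at least $m_1$ and $m_4$ along the two loci.

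Under the identification of Section \ref{six}, these loci become $\Theta_6$ and $\Theta_6'$. So the graded pieces of $A$ are the spaces
\[
H^0(Y,\lambda-m_1E_6-m_4E_6'),\qquad 0\le m_1\le\lambda_6,\quad 0\le m_4\le\tfrac13\textstyle\sum_i\lambda_i-\lambda_6.
\]
Choose divisors in these classes depending linearly on $(\lambda,m_1,m_4)$, and assign to a homogeneous element its degree followed by its value under $\nu_z$. By Proposition \ref{flag}, this is a toric valuation $\fv'$ on $A$.

The rings $R_5/(p_2)$ and $A$ are domains. Taking the $p_2$-adic valuation, and then the $p_{2345}$-adic valuation, we obtain the associated graded algebra $A[y_1,y_2]$, a polynomial ring over $A$. Composing with $\fv'$ gives a toric valuation on $R_5$. Its center is $z$, because $\cP\to A$ is the inclusion of the part with $m_1=m_4=0$.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{existence}
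Suppose that $G/P$ satisfies $(*)$. For each generic $z\in\cE$ there is a toric valuation $\fv_z$ on $R$ with center $z$.
\end{proposition}

\begin{proof}
Let $\SL_5\subset G$ be the subgroup which acts on the first five indices of $\cP$, and let $U_5$ be its maximal unipotent subgroup. Filter $R$ by the heights of the highest weights of its $\SL_5$-submodules. By horospherical contraction \cite{Popov}, the associated graded algebra is the domain
\begin{equation}\label{contraction}
\gr R=\bigoplus_\mu R^{U_5}_\mu\otimes V(\mu)\ \subset\ R^{U_5}\otimes R_5.
\end{equation}
So the filtration comes from a homogeneous valuation.

The branching algebra $R^{U_5}$ has a toric valuation, see \cite{Manon}. Explicitly, string parameters on the dual canonical basis define a toric valuation on $R$ \cite{Caldero}. Take a reduced word which begins with a reduced word for the longest element of the Weyl group of $\SL_5$. Then $R^{U_5}$ is spanned by the basis elements whose first ten parameters vanish, and these form a face of the value semigroup.

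Combine this valuation lexicographically with that of Proposition \ref{sl5}, and restrict to \eqref{contraction}. The value semigroup is the fiber product of two affine semigroups over the weight lattice of $\SL_5$, so it is finitely generated. We obtain a toric valuation on $\gr R$, and hence a toric valuation $\fv_z$ on $R$.

The subring $\cP=\bigoplus V(m\omega_2+n\omega_3)$ is already graded by highest weights. Its summand $V(\mu)$ enters \eqref{contraction} as $h_\mu\otimes V(\mu)$ for a single vector $h_\mu$. This factor cancels from each $r_{ij}$, so $c(\fv_z)=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{existence}. The cone $\tau_z$ contains a generic weight with center $z$. By Propositions \ref{chain} and \ref{trap}, the center of every generic weight in every equivalent cone is a generic point of $\cE$ with field of definition $\QQ(z)$. This proves (2). For a presentation over $\overline\QQ$, the elements $p_{iab}p_{icd}$ have algebraic coefficients in the basis $\{b_s\}$, so all centers are algebraic. This proves (3).

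The variety $\cE$ has continuum many generic points, and only countably many of them are defined over a given countable field. So there are at least continuum many classes. There are no more, since there are only continuum many presentations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reembedding}]
Choose generic $z_1,\dots,z_N\in\cE$ with distinct fields of definition, and let $\cB$ be the union of finite Khovanskii bases for the $\fv_{z_i}$. Any finite homogeneous set containing $\cB$ is again a Khovanskii basis for each $\fv_{z_i}$. Its tropical variety therefore has $N$ maximal prime cones which are pairwise inequivalent.
\end{proof}

\section{Example}

We make the construction explicit for $\Gr(3,6)$. Let $\alpha,\beta,\gamma\in\CC$ be algebraically independent over $\QQ$, and let $z$ be the configuration of the columns of
\[
\begin{pmatrix}
\alpha+\gamma/\alpha&\alpha&1&1&-1&-1\\
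\beta+\gamma/\beta&\beta&1&-1&1&-1\\
1+\gamma&1&1&1&1&1
\end{pmatrix}.
\]
The point $x_1$ lies on the line through $x_2$ and $\iota(x_2)$. So $z$ is a generic point of $\cE$, and $\QQ(z)=\QQ(\alpha,\beta,\gamma)$. Use the uniformizers $r_{12}-r_{12}(z)$, $t-t(z)$ and $a-a(z)$ in Proposition \ref{flag}. In terms of the standard basis $\epsilon_1,\dots,\epsilon_4$ of $\ZZ^4$,
\[
\big(\nu_z(r_{ij}-r_{ij}(z))\big)=
\begin{pmatrix}
\cdot&\epsilon_1&\epsilon_3&\epsilon_3&\epsilon_3&\epsilon_3\\
2\epsilon_4&\cdot&\epsilon_4&\epsilon_4&\epsilon_4&\epsilon_4\\
\epsilon_4&\epsilon_2&\cdot&\epsilon_4&\epsilon_4&\epsilon_4\\
\epsilon_4&\epsilon_2&\epsilon_4&\cdot&\epsilon_4&\epsilon_4\\
\epsilon_4&\epsilon_2&\epsilon_4&\epsilon_4&\cdot&\epsilon_4\\
\epsilon_4&\epsilon_2&\epsilon_4&\epsilon_4&\epsilon_4&\cdot
\end{pmatrix}.
\]
The entries other than $\epsilon_4$ occupy the zeros of Lemma \ref{zeros}. The entry $2\epsilon_4$ records the Eckardt point, and together with \eqref{pencil} it shows that the value semigroup is not saturated.

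The curve $C$ of the flag is a bridge. It joins $z$ to the configuration with parameters $(1/\alpha,1/\beta,1/\gamma)$, which is obtained by replacing $x_2$ with $\iota(x_2)$. Thus bridges can move the center, although they preserve the field $\QQ(\alpha,\beta,\gamma)$. The Gelfand--Tsetlin degeneration has a rational center, so no sequence of equivariant wall-crossings and re-embeddings leads from it to $\fv_z$.

\end{document}
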